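\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ks}{ks}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\title{{\bf Jumping lines of logarithmic bundles\\ on projective spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small \textbf{R\'esum\'e :} Pour un arrangement g\'en\'eral d'hyperplans de
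$\P^r$, nous d\'eterminons tous les types de scindage du fibr\'e logarithmique
sur les droites et nous d\'ecomposons ses sch\'emas de saut (thm \ref{main}).
La courbe mono\"{\i}dale d'un ensemble g\'en\'eral de points du plan est
irr\'eductible.}

\smallskip

{\small \textbf{Abstract :} For a general arrangement of hyperplanes in $\P^r$
we find all the splitting types of the logarithmic bundle on lines, prove a
Brill--Noether theorem for the corresponding loci, and decompose the jumping
schemes (thm \ref{main}). This extends to every dimension a theorem of Vall\`es
on the plane. It also shows that the monoidal curve of a general set of points
is irreducible, a question which he left open.}

\section{Introduction}

Let $Z$ be a set of $m$ points in linear general position in the dual of the
complex projective space $\P^r$, and let $E(Z)$ be the bundle of one-forms with
logarithmic poles along the corresponding hyperplanes. Dolgachev and Kapranov
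identified its jumping lines when $r$ divides the first Chern class: they form
a hypersurface of the Grassmannian, the monoidal complex (\cite{DK}, thm 5.2).
On the plane, Vall\`es treated the remaining parity (\cite{Va}, thm 3.1). For
$2n$ general points the jumping scheme consists of fat points supported on $Z$
and of the points at which a curve of degree $n-1$ through $Z$ has multiplicity
$n-2$. He also noted that the monoidal curve of $2n+1$ general points was not
known to be irreducible beyond $n=3$ (\cite{Va}, remark 3).

\smallskip

Later work has mostly concerned special arrangements. Faenzi and Vall\`es
\cite{FV} wrote the logarithmic sheaf of any arrangement as a direct image, and
related its splitting on the plane to curves with a point of high multiplicity.
This relation underlies the theory of unexpected curves \cite{CHMN}. Dimca and
Sticlaru \cite{DS} studied the jumping loci attached to any reduced plane
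curve. To my knowledge the irreducibility question has remained open, and for
$r\ge 3$ neither the list of splitting types nor the structure of the jumping
schemes was known.

\smallskip

We answer these questions for general $Z$, for all $r$ and all $m\ge r+2$
(theorem \ref{main}). The answer has the shape of the Brill--Noether theorems
for a general curve \cite{ACGH}. To a splitting type we attach an integer
$\rho$. The type occurs on a line not contained in the arrangement if and only
if $\rho\ge 0$. Its locus is then smooth of the expected codimension, and it is
irreducible if $\rho>0$. The fat points of the plane become powers of the
ideals of $m$ Schubert varieties, and the residual scheme is reduced, with an
explicit class. On the plane we also obtain all the singularities of the
monoidal curve.

\smallskip

Existence and irreducibility come from one observation. In a complete family of
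lines on which the $m$ points cut by the arrangement vary in moduli, two of
these points must collide. At a collision, the two hyperplanes can be moved in
their pencil without changing the splitting, and these motions generate $SL_m$.
The scheme structure, and the geometry of monoids behind it, are the subject of
the last part.

\subsection{Notations}

Let $V$ be a vector space of dimension $r+1\ge 3$, let $\P^r$ be the space of
lines of $V$, and put $Q=(V\otimes\cO)/\cO(-1)$. We fix $m\ge r+2$ and put
$d=m-r-1$. Let $B=(V^*)^m=\Hom(V,\C^m)$, and let $B^\circ$ be the open set of
those $f=(f_1,\dots,f_m)$ for which any $r+1$ of the $f_i$ are independent.
Such an $f$ defines hyperplanes $H_i$, points $Z=\{z_1,\dots,z_m\}$ of
$\P^{r\vee}$, and the bundle $E=E(Z)=\Omega^1(\log\sum H_i)$, of rank $r$ and
degree $d$. We say that $Z$ is \emph{general} if $f$ lies in a suitable dense
open subset of $B^\circ$.

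\smallskip

We denote by $G$ the Grassmannian of lines of $\P^r$, by $U$ its tautological
bundle of rank two, and by $p,q$ the projections of the universal line to
$\P^r$ and $G$. We put $h=c_1(U^*)$. The lines contained in $H_i$ form a smooth
subvariety $G_i$ of codimension two, and $G^\circ=G\setminus\bigcup G_i$. The
subspace of codimension two of $\P^{r\vee}$ dual to a line $l$ is written
$l^\perp$.

\smallskip

A \emph{type} is a sequence of integers $a=(a_1,\dots,a_r)$ with
$0\le a_1\le\dots\le a_r$ and sum $d$. Let $e(a)$ be the number of its zero
entries, and put
$$u(a)=\sum_{i<k}\max(0,a_k-a_i-1),\qquad \rho(a)=2r-2-u(a)-e(a).$$
Thus $u(a)=\dim\Ext^1(\cO(a),\cO(a))$, where $\cO(a)=\bigoplus\cO_{\P^1}(a_k)$.
A bundle on $\P^1$ is \emph{balanced} if this number vanishes. We set
$$\Sigma_a(Z)=\{l\in G^\circ \mid E_{|l}\simeq\cO(a)\}.$$

For $1\le j\le d/r$, the \emph{jumping scheme} $S_j(Z)\subset G$ is defined by
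the zeroth Fitting ideal of $R^1q_*p^*E(-j-1)$. Its points are the lines on
which $E$ has a summand of degree less than $j$. If $d\equiv0$ or $1$ modulo
$r$ and $j=\lfloor d/r\rfloor$, these are all the jumping lines; for $r=2$ we
recover in this way the scheme $S(E(Z))$ of \cite{Va}. Finally we set, with
the reduced structure,
$$\Gamma_j(Z)=\overline{\{l\in G^\circ\mid
h^0(\cJ_Z\otimes\cJ_{l^\perp}^{\,j}(j+1))\neq0\}}.$$

\section{Link between elementary transformations and jumping lines}

The lines contained in the arrangement jump too much. We correct this by
marking a point of $l\cap H_i$ for each $i$. Let $P$ be the variety of pairs
$(l,t)$ with $l\in G$ and $t=(t_1,\dots,t_m)\in l^m$, and put
$$\cX=\{(l,t,f)\in P\times B^\circ\mid f_i(t_i)=0\text{ for all }i\}.$$
This is an open subset of a vector bundle over $P$, so it is smooth and
irreducible. It is projective over $B^\circ$. We write $X$ for its fibre over
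$f$ and $\sigma:X\to G$ for the projection.

Suppose that a line lies in $H_i$ exactly for $i\in I$. The $f_i$, $i\in I$,
are independent, so the $2|I|$ coefficients of their restrictions to a variable
line are among the coordinates of an affine chart of $G$. Near this line,
$\sigma$ is therefore the product of an identity map and of $|I|$ copies of the
blow-up of $\A^2$ at the origin. Hence $X$ is smooth of dimension $2r-2$, each
$\Delta_i=\sigma^{-1}(G_i)$ is a smooth divisor, and $\sigma$ is an isomorphism
over $G^\circ$. We put $\Delta=\sum\Delta_i$.

\smallskip

Let $\pi$ be the projection of the universal line over $\cX$ (or over $X$), and
let $T_i$ be the section given by $t_i$. The forms $f_i$ induce a map
$Q\to\bigoplus\cO_{T_i}$. It is surjective, since the $f_i$ which vanish at a
given point are independent. Its target is flat over $\cX$, so its kernel $\cN$
is a vector bundle whose formation commutes with base change. At $x=(l,t,f)$ we
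get the elementary transformation
\begin{equation}\label{elem}
0\to N_x\longrightarrow Q_{|l}\longrightarrow
\tau=\bigoplus_{i=1}^m\C_{t_i}\to0,
\qquad Q_{|l}\simeq\cO(1)\oplus\cO^{r-1}.
\end{equation}

Let us compare $\cN$ with $E$ for a fixed $f$. Put $F=\C^m/f(V)$ and
$A=\C^m/\C(1,\dots,1)$. The dual of the Steiner resolution (\cite{DK}, thm 3.5)
reads
\begin{equation}\label{steiner}
0\to E^\vee(-1)\longrightarrow A\otimes\cO(-1)
\xrightarrow{(\lambda_i)\mapsto(\lambda_if_i)}F\otimes\cO\to0 .
\end{equation}
The inverse image of $\cN$ in $V\otimes\cO$ is the intersection of
$V\otimes\cO$ and $\bigoplus\cO(-T_i)$ inside $\cO^m$, and the sum of these two
subsheaves is $\cO^m$. The divisor of $f_i$ is $T_i+\pi^*\Delta_i$, so
multiplication by $f_i$ identifies $\cO(-1)(\pi^*\Delta_i)$ with $\cO(-T_i)$.
Dividing by the tautological subbundle $\cO(-1)$, we obtain
\begin{equation}\label{modified}
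0\to\cN\longrightarrow\pi^*\cA\otimes\cO(-1)
\xrightarrow{(\lambda_i)\mapsto(\lambda_if_i)}F\otimes\cO\to0,
\qquad \cA=\Big(\bigoplus_i\cO_X(\Delta_i)\Big)\Big/\cO_X .
\end{equation}
The open sets $G\setminus G_k$ cover $G$, and above $G\setminus G_k$ we have
$\cA\simeq\bigoplus_{i\ne k}\cO_X(\Delta_i)$.

Thus $N_x$ has degree $1-m$ and embeds in $\cO(-1)^{m-1}$. It follows that
$N_x\simeq\bigoplus\cO(-1-a_k)$ for a type $a$, which we call the type of $x$.
When $l\in G^\circ$ the sequences (\ref{steiner}) and (\ref{modified}) agree on
$l$, and $a$ is the splitting type of $E_{|l}$. Let $\cW_a\subset\cX$ be the
locally closed set of points of type $a$.

\begin{pro}\label{universal}
The Kodaira--Spencer map $\ks_x:T_x\cX\to\Ext^1(N_x,N_x)$ is surjective at
every point. For every type $a$:\\
a) $\cW_a$ is non-empty, smooth and irreducible, of codimension $u(a)$, with
tangent spaces $\ker\ks_x$;\\
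b) at a general point of $\cW_a$ the $t_i$ are distinct and $l$ lies in no
$H_i$;\\
c) $\overline{\cW}_a\setminus\cW_a$ is a union of strata $\cW_b$ with
$u(b)>u(a)$.
\end{pro}

\noindent{\bf Proof of proposition \ref{universal}.}
The tangent space at $x$ to the fibre of $\cX\to P$ is $\Hom(Q_{|l},\tau)$. On
this subspace $\ks_x$ is, up to sign, the composition
$$\Hom(Q_{|l},\tau)\longrightarrow\Ext^1(Q_{|l},N_x)
\longrightarrow\Ext^1(N_x,N_x)$$
deduced from (\ref{elem}). The first arrow is onto because
$\Ext^1(Q_{|l},Q_{|l})=0$, and the second because $\Ext^2$ vanishes on a smooth
curve.

A bundle $N$ on $\P^1$ has a semiuniversal deformation over a neighbourhood of
$0$ in $\Ext^1(N,N)$, in which only the origin gives a bundle isomorphic to $N$
(\cite{EH}, ch.~14). In an analytic neighbourhood of $x$, our family is induced
from the deformation of $N_x$ by a map with differential $\ks_x$. This map is a
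submersion, even on the fibre of $\cX\to P$. So $\cW_a$, if non-empty, is
smooth with the stated codimension and tangent spaces, and $\cW_a\to P$ is
smooth. Since submersions are open, a stratum $\cW_b$ which meets
$\overline{\cW}_a$ is contained in it. This gives c).

\smallskip

Fix $(l,t)$ and put $N=\bigoplus\cO_l(-1-a_k)$. As $Q_{|l}$ is balanced, the
extensions of $\tau$ by $N$ with middle term isomorphic to $Q_{|l}$ form an
open subset of the vector space $\Ext^1(\tau,N)$. The choices of such an
isomorphism form a principal bundle over this open set, under the connected
group ${\rm Aut}(Q_{|l})$. This principal bundle maps onto the set of
surjections $Q_{|l}\to\tau$ with kernel isomorphic to $N$, and the fibre of
$\cW_a\to P$ is open in that set. The non-empty fibres of the open map
$\cW_a\to P$ are thus irreducible. Hence $\cW_a$ is irreducible or empty.

\smallskip

It remains to produce one point of $\cW_a$ as in b). Take the $t_i$ distinct,
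and let $\theta=(\theta_i)\in\bigoplus\Ext^1(\C_{t_i},N)$. For
$J\subset\{1,\dots,m\}$, let $M_J$ be the middle term of the extension
$(\theta_i)_{i\in J}$. It has degree $1-m+|J|$. If $|J|\ge d$, all the summands
of the balanced bundle of rank $r$ and of this degree have degree at least
$-1$. A non-zero $\theta_i$ chosen in a single summand of $N$ raises the degree
of that summand by one, so $M_J$ is balanced for some $\theta$. By openness,
for general $\theta$ all the $M_J$ with $|J|\ge d$ are balanced.

We may then identify $M_{\{1,\dots,m\}}$ with $Q_{|l}$. The map to $\tau$
defines linear forms $f_i$ on $V=H^0(Q_{|l})$ with $f_i(t_i)=0$. For $|J|=d$ we
have $M_J\simeq\cO(-1)^r$. The common kernel of the $r+1$ forms $f_i$,
$i\notin J$, is $H^0(M_J)=0$, so $f\in B^\circ$. If $J$ omits only $i$, then
$M_J\simeq\cO^r$ does not contain the subbundle
$(U_l\otimes\cO)/\cO(-1)\simeq\cO(1)$ of $Q_{|l}$. This means that $f_i$ does
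not vanish on $l$.~$\Box$

\section{Logarithmic bundles on projective space}

\begin{theo}\label{main}
Let $Z$ be a general set of $m\ge r+2$ points of $\P^{r\vee}$.\\
a) For every type $a$, the locus $\Sigma_a(Z)$ is non-empty if and only if
$\rho(a)\ge0$. It is then smooth of pure codimension $u(a)$ in $G$.\\
b) If $\rho(a)>0$, then $\Sigma_a(Z)$ is irreducible.\\
c) For $1\le j\le d/r$ we have
$$\cJ_{S_j(Z)}=\cJ_{G_1}^{\,j}\cap\dots\cap\cJ_{G_m}^{\,j}\cap
\cJ_{\Gamma_j(Z)}.$$
Put $\nu=m-r(j+1)$, and let $\rho_j$ be $2r-2-\nu$ if $j\ge2$ and $2r-3-\nu$ if
$j=1$. Then $\Gamma_j(Z)$ is empty if $\rho_j<0$, non-empty of pure codimension
$\nu$ if $\rho_j\ge0$, and irreducible if $\rho_j>0$. Its class is the part of
degree $\nu$ of
$$\frac{(1+jh)^m\;c(\Sym^{j-1}U^*)}{c(\Sym^jU^*)^{r+1}}.$$
d) Let $r=2$ and $n\ge3$. If $m=2n+1$, then $S(E(Z))$ is a reduced and
irreducible curve of degree $n(n-1)$. It has an ordinary $(n-1)$-fold point at
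each point of $Z$ and no other singularity, and its geometric genus is
$\binom{n(n-2)}{2}$. If $m=2n$, then $S(E(Z))$ is the disjoint union of the fat
points with ideals $\mathfrak m_{z_i}^{n-2}$ and of $\frac12n(n-1)(n-2)(n-3)$
reduced points.
\end{theo}

\noindent{\bf Remark 1.} When $\nu=1$, the scheme $S_j(Z)$ is a divisor
supported on the monoidal complex of \cite{DK}. By c) it is reduced and
irreducible in every dimension (the only case with $\rho_j=0$ is the conic
through five points). The case $m=2n$ of d) is the decomposition of Vall\`es
\cite{Va}, who computed the length of the residual part.\\
{\bf Remark 2.} The proof also covers negative $\rho(a)$: the $f\in B^\circ$
for which $\Sigma_a(Z)\neq\emptyset$ then form an irreducible constructible set
of codimension exactly $-\rho(a)$.\\
{\bf Remark 3.} The strict inequality in b) is needed, as d) and the example
below show. We do not give a formula, valid for all types, for the number of
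components when $\rho(a)=0$. For the classes of splitting loci in general, see
\cite{La}.

\medskip

\noindent{\bf Proof of theorem \ref{main}, a) and b).}
Parts c) and d) will be proved in the next section. We first explain the term
$e(a)$ in $\rho(a)$. For $f\in B^\circ$, let $X'\subset X$ be the open set
where the $t_i$ are distinct. Let $\chi:X'\to M_{0,m}$ be the map to the moduli
space of $m$-pointed lines.

\begin{lem}\label{fibres}
The fibre of $\chi$ through a point of type $a$ has dimension $e(a)$, and all
its points have type $a$.
\end{lem}

\noindent{\bf Proof of lemma \ref{fibres}.}
Let $x=(l,t)$ be the point and let $\widehat N_x$ be the kernel of
$V\otimes\cO_l\to\tau$. It is an extension of $N_x$ by $\cO(-1)$, which splits
because the $a_k$ are non-negative. So $H^0(\widehat N_x(1))$ has dimension
$e(a)+1$. This is the space of linear maps $g:U_l\to V$ such that
$f_i(g(t_i))=0$ for all $i$. The injective ones form a non-empty open subset.
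Modulo scalars they are mapped bijectively onto the fibre by
$g\mapsto x'=(g(l),g(t))$. Since $g^*\widehat N_{x'}=\widehat N_x$, the points
$x$ and $x'$ have the same type.~$\Box$

\smallskip

Fix a type $a$. Let $Y$ be the closure in $B$ of the image of $\cW_a$, and let
$\gamma$ be its codimension. For $i\ne k$, let $D_{ik}\subset\cX$ be the
Cartier divisor $t_i=t_k$.

\begin{lem}\label{collision}
We have $\rho(a)+\gamma\ge0$. If the inequality is strict, then for all
$i\ne k$ some irreducible component of $\cW_a\cap D_{ik}$ dominates $Y$.
\end{lem}

\noindent{\bf Proof of lemma \ref{collision}.}
Let $f$ be general in $Y$. By proposition \ref{universal}, the fibre of
$\overline{\cW}_a$ over $f$ is projective of pure dimension
$$2r-2-u(a)+\gamma=e(a)+\rho(a)+\gamma,$$
and each of its components contains a point of $X'$ of type $a$. The inequality
follows from lemma \ref{fibres}.

Suppose that it is strict. If a component of the fibre were contained in $X'$,
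then $\chi$ would be constant on it, because $M_{0,m}$ is affine. By lemma
\ref{fibres} its dimension would be at most $e(a)$, which is not the case.
Hence, for some pair $i\ne k$, a component of $\overline{\cW}_a\cap D_{ik}$
dominates $Y$. This component has codimension $u(a)+1$ in $\cX$. If $\cW_b$
lies in the boundary of $\cW_a$, then $\cW_b\cap D_{ik}$ has codimension at
least $u(b)+1>u(a)+1$, again by proposition \ref{universal}. So the component
meets $\cW_a$. This proves the assertion for one pair. The others follow,
since permutations of the indices preserve $\cW_a$ and $Y$.~$\Box$

\smallskip

For $s\in\C$, let $g_{ik}(s)\in SL_m$ be the transvection of $B$ which replaces
$f_i$ by $f_i+sf_k$. Let it act trivially on $P$. If $x=(l,t,f)\in D_{ik}$ and
$g_{ik}(s)f\in B^\circ$, then $g_{ik}(s)x$ is again a point of $D_{ik}$. The
surjection in (\ref{elem}) has only been composed with an automorphism of
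$\tau$, so its kernel is unchanged.

Let $D$ be a component of $\cW_a\cap D_{ik}$. The pairs $(s,x)\in\C\times D$
with $g_{ik}(s)f\in B^\circ$ form a dense open set. Its image under the action
is irreducible, lies in $\cW_a\cap D_{ik}$ and contains $D$, so it equals $D$.
Therefore:
\begin{equation}\label{stable}
\text{the closure $\overline D$ of $D$ in $P\times B$ is stable under all the
$g_{ik}(s)$.}
\end{equation}

\smallskip

\emph{Existence and smoothness.} If $\rho(a)+\gamma>0$, lemma \ref{collision}
and (\ref{stable}) show that $Y$ is stable under all the $g_{ik}(s)$, hence
under $SL_m$. As $m>r+1$, this group is transitive on the injective maps
$V\to\C^m$. Since $Y$ meets $B^\circ$, we get $Y=B$, that is $\gamma=0$.
Together with the inequality $\rho(a)+\gamma\ge0$, this gives in all cases
$$\gamma=\max(0,-\rho(a)).$$
So $\cW_a$ dominates $B$ if and only if $\rho(a)\ge0$. In that case, for
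general $f$, generic smoothness shows that $W_a=\cW_a\cap X$ is smooth of pure
codimension $u(a)$. By proposition \ref{universal} b), the open subset
$W_a\setminus\Delta=\Sigma_a(Z)$ is dense in $W_a$. This proves a) and
remark~2. Generic smoothness also gives $T_xX+T_x\cW_a=T_x\cX$ for $x\in W_a$.
As there are finitely many types, we obtain for later use:
\begin{equation}\label{versal}
\text{for general $f$, the map $\ks_x$ is surjective on $T_xX$ for every
$x\in X$.}
\end{equation}

\smallskip

\emph{Irreducibility.} Assume $\rho(a)>0$, so that $Y=B$. Let $K$ be the
algebraic closure of $\C(B)$ in $\C(\cW_a)$, and let $R$ be the integral
closure of $\C[B]$ in $K$. The general fibre of $\cW_a\to B$ is irreducible if
$K=\C(B)$, and this is what we prove.

Let $\partial_{ik}$ be the vector field on $B$ which generates $g_{ik}(s)$. We
claim that it lifts to a derivation of $R$. By lemma \ref{collision} we can
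choose a component $D$ of $\cW_a\cap D_{ik}$ which dominates $B$. The elements
of $R$ are regular on the smooth variety $\cW_a$, so they can be restricted to
$D$. The kernel of $R\to\C(D)$ is a prime ideal lying over the zero ideal of
$\C[B]$, hence it is zero. We may therefore regard $K$ as a subfield of
$\C(D)$. Then $R=K\cap R_D$, where $R_D$ is the integral closure of $\C[B]$ in
$\C(D)$.

The action (\ref{stable}) defines a derivation $\partial$ of $\C(D)$ extending
$\partial_{ik}$. For $\varphi\in R_D$, the rational function
$\varphi(g_{ik}(s)x)$ on $\C\times\overline D$ is integral over $\C[B][s]$, so
it belongs to $R_D[s]$. Its coefficient of $s$ is $\partial\varphi$. Thus
$\partial$ preserves $R_D$. It also preserves $K$, which is algebraic over
$\C(B)$. So it preserves $R$, as claimed.

The $\partial_{ik}$ and their brackets therefore lift to $B'={\rm Spec}\,R$.
They span the Lie algebra of $SL_m$, hence the tangent space of $B$ at every
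injective $f$. So the finite map $B'\to B$ is \'etale at every smooth point of
$B'$ lying above an injective $f$. Now $B'$ is normal, and the non-injective
maps have codimension $m-r\ge2$ in $B$. By purity of the branch locus,
$B'\to B$ is \'etale everywhere. As $B$ is an affine space, it is an
isomorphism, and $K=\C(B)$.~$\Box$

\medskip

The lines contained in the arrangement are governed by the same theorem in
smaller dimension. This completes the list of splitting types.

\begin{pro}\label{inside}
Let $H$ be the intersection of $s\le r-1$ of the hyperplanes, and let $E_H$ be
the logarithmic bundle of the arrangement cut on $H$ by the others. Then
$E_{|H}\simeq\cO_H^s\oplus E_H$. Consequently, let $Z$ be general and let $a$
be a type whose positive entries form a sequence $a^+$ of length $k$. Then $a$
is the splitting type of $E$ on some line of $\P^r$ if and only if
$u(a^+)\le2k-2$.
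\end{pro}

\noindent{\bf Proof of proposition \ref{inside}.}
The first assertion is standard, and it suffices to check it for $H=H_i$. Along
$H_i$, the second map of (\ref{steiner}) kills the image in $A$ of the $i$-th
basis vector, which therefore spans a direct summand $\cO(-1)$ of
$E^\vee(-1)_{|H_i}$. Since $F\simeq\C^{m-1}/f(\ker f_i)$, the quotient is the
kernel in the sequence (\ref{steiner}) of the induced arrangement.

If $Z$ is general, so are the induced arrangements, and they have the same $d$.
Part a) of the theorem holds trivially on $\P^1$, where the bundle is $\cO(d)$
and $\rho=0$. So $a$ occurs if and only if, for some $e$ with $0\le e\le r-k$,
the type made of $a^+$ and $e$ zeros has $\rho\ge0$ in $\P^{k+e}$. For this
type
$$\rho=2k-2-u(a^+)-e(d-k-1).$$
If $d>k$, this is largest for $e=0$. If $d=k$, then $u(a^+)=0$ and $e=0$ is
suitable.~$\Box$

\medskip

\noindent{\bf Example.} Take nine general planes of $\P^3$. The types
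$$(1,2,2),\quad(1,1,3),\quad(0,2,3),\quad(0,1,4),\quad(0,0,5)$$
have $\rho=4,\,2,\,0,\,-2,\,-6$. The jumping lines which lie in none of the
planes thus form a smooth irreducible surface, of type $(1,1,3)$, and a smooth
curve, of type $(0,2,3)$. The closure of this curve is $\Gamma_1(Z)$. It has
two components, dual to the two rulings of the quadric through $Z$. For ten
planes the type $(0,3,3)$ has $u=4=\dim G$, but $\rho=-1$. It does not occur in
general: the ten points would have to lie on a quadric.

\section{Monoids, duality and jumping schemes}

\subsection{Outline of the construction}

We fix $j$ with $1\le j\le d/r$ and keep the notation
$\nu=m-r(j+1)=d-rj+1$. The inverse image of $S_j(Z)$ in $X$ splits into the
divisor $j\Delta$ and the jumping scheme $\tG$ of the bundle $\cN$. When $\tG$
has the expected codimension, its Eagon--Northcott resolution allows us to
bring this decomposition down to $G$. For general $Z$ the preceding section
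shows that $\tG$ has that codimension and is reduced. A second presentation of
$\tG$, by monoids, gives its class and, on the plane, its intersection with the
exceptional curves.

\subsection{Details of the construction}

{\bf Two determinantal presentations}

\smallskip

For the moment $f$ is any point of $B^\circ$. Twist (\ref{steiner}) and
(\ref{modified}) by $\cO(j)$ and take direct images on $G$ and on $X$. With
$\cF=F\otimes\Sym^jU^*$, we get maps
$$\mu_0:\cM_0=A\otimes\Sym^{j-1}U^*\to\cF,\qquad
\mu:\cM=\cA\otimes\sigma^*\Sym^{j-1}U^*\to\sigma^*\cF .$$
The sources have rank $w=(m-1)j$ and the targets have rank $w+\nu-1$. By
relative duality, $R^1q_*p^*E(-j-1)$ is the cokernel of the transpose of
$\mu_0$, up to a line bundle. So $S_j(Z)$ is defined by the maximal minors of
$\mu_0$.

Let $\tG\subset X$ be defined by the maximal minors of $\mu$. The kernel of
$\mu$ at $x$ is $H^0(N_x(j))$, so the points of $\tG$ are those whose type
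satisfies $a_1<j$. The cokernel of $\mu$ is $R^1\pi_*\cN(j)$.

Let $L_i$ be the pull-back of $\cO_{\P^r}(1)$ by $t_i$. By (\ref{elem}), the
sheaf $R^1\pi_*\cN(j)$ is also the cokernel of
$${\rm ev}:\pi_*Q(j)=\sigma^*\big((V\otimes\Sym^jU^*)/\Sym^{j-1}U^*\big)
\longrightarrow\bigoplus_{i=1}^mL_i^{j}.$$
The ranks, $r(j+1)+1$ and $m$, differ again by $\nu-1$. By the invariance of
Fitting ideals, the maximal minors of ${\rm ev}$ also define $\tG$.

This map brings in the monoids of \cite{DK}. An area form identifies $U_l^*$
with $U_l$, and sends a non-zero linear form to a vector spanning its kernel.
The multiplication $V\otimes\Sym^jU_l\to\Sym^{j+1}V$ then kills
$\Sym^{j-1}U_l^*$. Its image is $H^0(\cJ_{l^\perp}^{\,j}(j+1))$, of dimension
$r(j+1)+1$. Hence
$$H^0(Q_{|l}(j))\simeq H^0(\cJ_{l^\perp}^{\,j}(j+1)).$$
If $l\not\subset H_i$, the $i$-th component of ${\rm ev}$ becomes evaluation at
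$z_i$, up to a non-zero scalar. So $\tG\setminus\Delta$ and
$\Gamma_j(Z)\cap G^\circ$ have the same points.

\medskip

\noindent{\bf Descent to the Grassmannian}

\begin{pro}\label{descent}
For every $Z$ in linear general position,
$$\cJ_{S_j(Z)}\cdot\cO_X=\cJ_{\tG}(-j\Delta).$$
On any open subset of $G$ above which $\tG$ is empty or of pure codimension
$\nu$, we have moreover
$$\cJ_{S_j(Z)}=\sigma_*\big(\cJ_{\tG}(-j\Delta)\big).$$
\end{pro}

\noindent{\bf Proof of proposition \ref{descent}.}
The map $\sigma^*\mu_0$ is the composition of the inclusion
$\sigma^*\cM_0\to\cM$ with $\mu$. By the local form of $\cA$, the determinant
of this inclusion has divisor $j\Delta$. This gives the first equality.

Under the hypothesis of the second, the Eagon--Northcott complex of $\mu$ is
exact (\cite{Ei}, thm A2.10). After a twist by $\cO(-j\Delta)$, it is a
resolution of $\cJ_{\tG}(-j\Delta)$ with terms
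$$\cK_s=\sigma^*\big(\Lambda^{w+s}\cF^*\otimes\det\cM_0\big)\otimes\Sym^s\cM,
\qquad0\le s\le\nu-1 .$$
The map $\cK_0\to\cO_X$ is the pull-back of the map given by the maximal minors
of $\mu_0$. As $\sigma_*\cO_X=\cO_G$, the image of $\sigma_*\cK_0$ in $\cO_G$
is $\cJ_{S_j(Z)}$. Cutting the resolution into short exact sequences, we see
that it is enough to prove $R^s\sigma_*\cK_s=0$ for $s\ge1$.

Locally on $G$, the bundle $\cK_s$ is a sum of line bundles
$\cO(\sum k_i\Delta_i)$ with $k_i\ge0$ and $\sum k_i=s$. For the blow-up of
$\A^2$ at a point, with exceptional curve $\Delta_0$, the sheaf
$\cO(k\Delta_0)$ has no direct image in degrees at least $2$, and none in
degree $1$ if $k=0$ or $1$. By the local product structure of $\sigma$ and the
K\"unneth formula, $R^s\sigma_*\cO(\sum k_i\Delta_i)$ can be non-zero only if
at least $s$ of the $k_i$ are at least $2$. This is impossible for
$s\ge1$.~$\Box$

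\medskip

\noindent{\bf The residual variety}

\smallskip

\noindent{\bf Proof of theorem \ref{main} c).}
Let $Z$ be general. A type $a$ with $a_1\le j-1$ satisfies
\begin{align*}
u(a)&\ge\sum_{k\ge2}(a_k-a_1-1)+u(a_2,\dots,a_r)\\
&=\nu+r(j-1-a_1)+u(a_2,\dots,a_r).
\end{align*}
Let $a^*$ be the type whose first entry is $j-1$ and whose other entries are
balanced. These other entries are at least $j$, because $d\ge rj$. So
$u(a^*)=\nu$ and $\rho(a^*)=\rho_j$, while every other type with $a_1<j$ has
$u(a)>\nu$.

All the components of the determinantal scheme $\tG$ have codimension at most
$\nu$, and each non-empty $W_a$ has codimension $u(a)$. Hence $\tG$ is the
closure of $W_{a^*}$ as a set. It is empty or of pure codimension $\nu$, so it
is Cohen--Macaulay (\cite{Ei}, thm 18.18), and none of its components lies in
$\Delta$. In particular $\Gamma_j(Z)$ is the closure of $\Sigma_{a^*}(Z)$. The
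assertions on emptiness, codimension and irreducibility now follow from a) and
b).

At $x\in W_{a^*}$ we have $N_x(j)=\cO\oplus N'$, with $H^0(N')=0$ and
$h^1(N')=\nu$. The tangent space to $\tG$ at $x$ consists of the directions in
which the section of $N_x(j)$ extends to first order. It is the kernel of
$$T_xX\xrightarrow{\ \ks_x\ }\Ext^1(N_x,N_x)\longrightarrow
\Hom\big(H^0(N_x(j)),H^1(N_x(j))\big)=H^1(N').$$
The first arrow is onto by (\ref{versal}), and the second is the projection
onto a direct summand. So $\tG$ is smooth at $x$. Being Cohen--Macaulay and
generically reduced, it is reduced.

Since $\tG$ is reduced with no component in $\Delta$, we have
$\cJ_{\tG}(-j\Delta)=\cJ_{\tG}\cap\cO(-j\Delta)$. A local function on $G$
vanishes to order $j$ along $\Delta_i$ if and only if it belongs to
$\cJ_{G_i}^{\,j}$. It vanishes on $\tG$ if and only if it vanishes on
$\Gamma_j(Z)$. The decomposition of the ideal thus follows from proposition
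\ref{descent}.

Finally, put $\xi_i=c_1(L_i)$. By the Porteous formula (\cite{EH}, thm 12.4)
applied to ${\rm ev}$, the class of $\tG$ is the part of degree $\nu$ of
$$\prod_{i=1}^m(1+j\xi_i)\cdot
\sigma^*\frac{c(\Sym^{j-1}U^*)}{c(\Sym^jU^*)^{r+1}}.$$
The variety $X$ is cut out in $P$ by the sections $f_i$ of the $L_i$, so its
class in $P$ is $\prod\xi_i$. On each factor of the fibre product $P\to G$, the
direct image of $\xi_i(1+j\xi_i)$ is $1+jh$. Hence
$\sigma_*\prod(1+j\xi_i)=(1+jh)^m$. As $\sigma_*[\tG]=[\Gamma_j(Z)]$, the
formula for the class follows.~$\Box$

\medskip

\noindent{\bf Return to the plane}

\smallskip

Let $r=2$, so that $X$ is the blow-up of $\P^{2\vee}$ along $Z$. Choose
coordinates with $z_i=(0:0:1)$. On the exceptional curve $\Delta_i\simeq H_i$,
the source of ${\rm ev}$ is the trivial bundle of forms
$$\Phi=y_2\,\phi_j(y_0,y_1)+\phi_{j+1}(y_0,y_1),$$
where the subscripts are the degrees. For $k\ne i$, the $k$-th component of
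${\rm ev}$ is constant along $\Delta_i$ and is given by $\Phi(z_k)$. Since
$f_i$ kills $y_0$ and $y_1$, the $i$-th component is $\phi_j$, seen as a
section of $\cO_{\Delta_i}(j)$.

\medskip

\noindent{\bf Proof of theorem \ref{main} d).}
On $\P^{2\vee}$ the bundle $U^*$ is the quotient of $\cO^3$ by $\cO(-1)$, so
$c(\Sym^jU^*)=(1-h)^{-j(j+1)/2}$. The expression in c) becomes
$$(1+jh)^m(1-h)^{j(j+2)}.$$

If $m=2n$, then $j=n-2$ and $\nu=2$. The scheme $\tG$ is finite, reduced and
disjoint from $\Delta$. The coefficient of $h^2$ is $\frac12(j+2)(j+1)j(j-1)$,
and c) gives the result.

If $m=2n+1$, then $j=n-1$ and $\nu=1$. The coefficient of $h$ is $n(n-1)$. The
unbalanced types other than $(n-2,n)$ have $u\ge3$ and do not occur on $X$. So
$\tG=W_{(n-2,n)}$ is smooth, and it is irreducible since $\rho=1$. By
proposition \ref{descent}, the total transform of the divisor $S(E(Z))$ is
$\tG+(n-1)\Delta$. Thus $S(E(Z))$ is reduced and irreducible, smooth outside
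$Z$, and of multiplicity $n-1$ at each $z_i$.

It remains to see that $\tG$ meets $\Delta_i$ in $n-1$ distinct points. Suppose
that the $2n$ conditions $\Phi(z_k)=0$, $k\ne i$, have a single non-zero
solution $\Phi$ up to a scalar. The determinant of ${\rm ev}$ on $\Delta_i$ is
then a non-zero constant times the form $\phi_{n-1}$ of this solution. Having a
single solution, with $\phi_{n-1}$ square-free, is an open condition on $Z$. To
see that it can be met, take $\phi_{n-1}$ square-free and $\phi_n$ prime to it,
and choose the $z_k$, $k\neq i$, general on the irreducible curve $\Phi=0$. The
set $Z$ is then in linear general position. The $2n$ conditions are
independent, because only the multiples of $\Phi$ vanish on the whole curve.
The singular points are therefore ordinary for general $Z$, and the genus is
$$\binom{n(n-1)-1}{2}-(2n+1)\binom{n-1}{2}=\binom{n(n-2)}{2}.\qquad\Box$$

We end with the exact condition under which a fat point has the shape given in
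d). It requires no generality assumption. Its sufficiency appears in the proof
of \cite{Va}, thm 3.1.

\begin{pro}\label{exact}
Let $Z$ be any set of $2n\ge6$ points of the plane in linear general position.
The ideal of $S(E(Z))$ at $z_i$ equals $\mathfrak m_{z_i}^{n-2}$ if and only if
no curve of degree $n-1$ through $Z\setminus\{z_i\}$ has multiplicity at least
$n-2$ at $z_i$.
\end{pro}

\noindent{\bf Proof of proposition \ref{exact}.}
By proposition \ref{descent}, the ideal equals $\mathfrak m_{z_i}^{n-2}$ if and
only if $\tG$ does not meet $\Delta_i$. If there is no such curve, ${\rm ev}$
is injective at every point of $\Delta_i$. If $\Phi=0$ is such a curve, the
binary form $\phi_{n-2}$ vanishes at some point of $\Delta_i$, since $n\ge3$.
At this point $\Phi$ lies in the kernel of ${\rm ev}$.~$\Box$

\begin{thebibliography}{CHMN}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris,
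\emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[CHMN]{CHMN} D.~Cook II, B.~Harbourne, J.~Migliore, U.~Nagel,
\emph{Line arrangements and configurations of points with an unexpected
geometric property}, Compos. Math. 154 (2018), 2150--2194.

\bibitem[DK]{DK} I.~Dolgachev, M.~Kapranov, \emph{Arrangements of hyperplanes
and vector bundles on $\P^n$}, Duke Math. J. 71 (1993), 633--664.

\bibitem[DS]{DS} A.~Dimca, G.~Sticlaru, \emph{On the jumping lines of bundles
of logarithmic vector fields along plane curves}, Publ. Mat. 64 (2020),
513--542.

\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Commutative algebra with a view toward
algebraic geometry}, Springer, 1995.

\bibitem[EH]{EH} D.~Eisenbud, J.~Harris, \emph{3264 and all that}, Cambridge
University Press, 2016.

\bibitem[FV]{FV} D.~Faenzi, J.~Vall\`es, \emph{Logarithmic bundles and line
arrangements, an approach via the standard construction}, J. London Math. Soc.
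90 (2014), 675--694.

\bibitem[La]{La} H.~Larson, \emph{Universal degeneracy classes for vector
bundles on $\P^1$ bundles}, Adv. Math. 380 (2021), 107563.

\bibitem[Va]{Va} J.~Vall\`es, \emph{Fibr\'es logarithmiques sur le plan
projectif}, Ann. Fac. Sci. Toulouse Math. 16 (2007), 385--395.

\end{thebibliography}

\end{document}
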